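\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\scrP}{\mathscr{P}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\inj}{\preccurlyeq}
\newcommand{\sur}{\preccurlyeq^{\ast}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ACWO}{\mathsf{AC}_{\mathsf{WO}}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\CB}{\mathsf{CB}^{\ast}}
\newcommand{\WPP}{\mathsf{WPP}}

\begin{document}

\baselineskip=17pt

\title{Cancelling powers and reversing surjections}
\author{Claude}
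\date{Autonomous unpublished manuscript}


\begin{abstract}
It is proved in $\ZF$ that the axiom of choice holds if any two sets with equinumerous power sets are equinumerous.
It is also proved that the weak partition principle, the dual Cantor--Bernstein theorem, and the partition principle
are equivalent whenever there is a Vitali set or $\DC_{\omega_1}$ holds, and in every permutation model.
\end{abstract}

\subjclass[2020]{Primary 03E25; Secondary 03E10, 03E50}

\keywords{power set, surjection, partition principle, dual Cantor--Bernstein theorem, axiom of choice}

\maketitle

\section{Introduction}

Given sets $A$ and $B$, write $A\inj B$ if $A$ injects into $B$, $A\sur B$ if some subset of $B$ maps onto $A$,
$A\approx B$ if $A$ and $B$ are equinumerous, and $A\prec B$ if $A\inj B$ and $A\not\approx B$.
The power set of $A$ is $\scrP(A)$, and the disjoint union of $A$ and $B$ is $A+B$.

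In~\cite{LT1926}, Lindenbaum and Tarski announce that the generalized continuum hypothesis ($\GCH$)
implies the axiom of choice ($\AC$) over $\ZF$, and in~\cite{Sierpinski1947}, Sierpi\'nski gives a proof.
In~\cite{Specker1954}, Specker sharpens this result by means of his theorem that $\scrP(A)\not\inj A^2$ for infinite $A$.
In~\cite{Truss1973}, Truss derives $\AC$ from any uniform bound on the lengths of well-ordered chains of cardinals
between an infinite set and its power set.
In~\cite{PSW2022}, Peng, Shen, and Wu show that Specker's inequality may fail when $\inj$ is replaced by $\sur$.
Two general problems lie behind these results: which laws of the power set operation imply $\AC$,
and what is needed to pass from surjections to injections?

The basic instance of the first problem is the cancellation law
\begin{equation}\label{icf}
\text{for all sets $A$ and $B$, if $\scrP(A)\approx\scrP(B)$, then $A\approx B$.}
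\end{equation}
It follows from $\GCH$ and, by Easton's theorem~\cite{Easton1970}, is strictly weaker even in the presence of $\AC$.
Whether it implies $\AC$ is asked by Karagila in~\cite{Karagila2011}.
As far as we know, the best previous result is that it implies the second of the following principles:
\begin{itemize}[leftmargin=*]
\item the \emph{partition principle} $\PP$: if $B\sur A$, then $B\inj A$;
\item the \emph{dual Cantor--Bernstein theorem} $\CB$: if $A\sur B\sur A$, then $A\approx B$;
\item the \emph{weak partition principle} $\WPP$: if $A\inj B\sur A$, then $A\approx B$.
\end{itemize}
The classical form of the second problem asks whether any of the implications
\begin{equation}\label{chain}
\AC\ \Longrightarrow\ \PP\ \Longrightarrow\ \CB\ \Longrightarrow\ \WPP
\end{equation}
can be reversed (see~\cite{BM1990}; cf.~also \cite{Higasikawa1995} or \cite{Karagila2014}).
A recent preprint~\cite{OpenAI2026} shows that the first cannot, so that $\CB$ offers no route from \eqref{icf} to $\AC$.
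The other two are easily reversed if $A+A\approx A$ for all infinite $A$, but this hypothesis is not known to follow even from $\PP$.

In this paper, we prove in $\ZF$ that \eqref{icf} implies $\AC$ (Corollary~\ref{coricf}).
Indeed, if $\AC$ fails, then there are arbitrarily long chains of cardinals which all have the same power (Theorem~\ref{thmpower}).
This answers Karagila's question and strengthens the theorems of Sierpi\'nski and Truss.
We then prove that the last two implications in \eqref{chain} can be reversed under any one of four mild hypotheses,
among them the existence of a Vitali set and the principle $\DC_{\omega_1}$ (Theorem~\ref{thmpp}).
Thus a single set of reals suffices to make $\WPP$, $\CB$, and $\PP$ equivalent for all sets.
In particular, they cannot be separated by a permutation model,
or by a symmetric extension which, like that of~\cite{OpenAI2026}, adds no reals.
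We do not settle whether $\WPP$ implies $\PP$ with no further hypothesis,
but we show that $\WPP$ alone reverses every surjection onto a power set (Theorem~\ref{thmtarget}).

\section{Cardinals without choice}

Background on cardinal arithmetic in $\ZF$ can be found in~\cite{Jech1973}.
All our proofs are carried out in $\ZF$, and they remain valid if atoms are allowed.

An \emph{aleph} is an infinite initial ordinal.
For a set $A$, let $\aleph(A)$ be the least aleph $\kappa$ with $\kappa\not\inj A$,
and let $\aleph^\ast(A)$ be the least aleph $\kappa$ with $\kappa\not\sur A$.
We freely use the Cantor--Bernstein theorem and the fact that $\kappa\times\kappa\approx\kappa^{<\omega}\approx\kappa$ for alephs $\kappa$.
We also need the standard absorption law
\begin{equation}\label{absorb}
B+C\approx C\quad\text{if and only if}\quad\omega\times B\inj C.
\end{equation}
For one direction, shift a copy of $\omega\times B$ inside $C$.
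For the other, if $B\cap C=\varnothing$ and $e:B\cup C\to C$ is injective, then so is $\langle n,b\rangle\mapsto e^{n+1}(b)$.

The principle $\ACWO$ says that every family of non-empty sets indexed by an ordinal has a choice function.
For an aleph $\kappa$, the principle $\DC_\kappa$ says that, whenever $F$ assigns a non-empty subset of a set $S$
to each member of $S^{<\kappa}$, there is an $s:\kappa\to S$ with $s(\alpha)\in F(s\res\alpha)$ for all $\alpha<\kappa$.
Recall that $\DC_\omega$ implies that $\omega_1$ is regular.
A \emph{Vitali set} is a subset of $\mathbb{R}$ meeting each coset of $\mathbb{Q}$ in exactly one point.

The next lemma is known. Part~(2) appears in~\cite{Higasikawa1995} and rests on an argument of Pincus (see~\cite{Pelc1978}),
and the step from (2) to (3) is due to Jensen (see \cite[Theorem~8.2]{Jech1973}). We include the short proofs.

\begin{lemma}\label{known}
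Assume $\WPP$. Then
\begin{enumerate}[leftmargin=*, label=\upshape(\arabic*)]
\item $B\sur A$ implies $B\inj\omega\times A$;
\item $\ACWO$ holds;
\item $\DC_\omega$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\omega\times A\inj(\omega\times A)+B\sur\omega\times A$, and hence $(\omega\times A)+B\approx\omega\times A$.

(2) We argue by induction on the length $\delta$ of a family $\langle X_\beta\rangle_{\beta<\delta}$ of non-empty sets.
Only the case of a limit ordinal $\delta$ needs proof, and there we may assume that
$P_\gamma=\prod_{\beta<\gamma}X_\beta$ is non-empty for all $\gamma<\delta$. Define recursively
\[
\kappa_\gamma=\aleph\Bigl(\omega\times\bigcup_{\beta<\gamma}D_\beta\Bigr)\qquad\text{and}\qquad D_\gamma=P_\gamma\times\kappa_\gamma.
\]
The set $D=\bigcup_{\gamma<\delta}D_\gamma$ maps onto $\kappa=\sup_{\gamma<\delta}\kappa_\gamma$,
so (1) gives an injection $e:\kappa\to\omega\times D$.
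Let $u_\xi\in\bigcup_{\gamma<\delta}P_\gamma$ be the function occurring in $e(\xi)$.
For each $\beta<\delta$, since $\kappa_{\beta+1}\leqslant\kappa$,
the range of $e$ is not included in $\omega\times\bigcup_{\gamma\leqslant\beta}D_\gamma$.
So there is a least $\xi$ with $\beta\in\dom(u_\xi)$, and we choose $u_\xi(\beta)\in X_\beta$.

(3) Suppose that $S$ and $F$ form a counterexample, and let $T$ be the set of finite sequences $s$
with $s(n)\in F(s\res n)$ for all $n\in\dom(s)$.
Then $T$ has no maximal element and no strictly increasing $\omega$-sequence.
Hence each well-orderable $W\subseteq T$ has a rank function
\[
r_W(s)=\sup\{r_W(t)+1\mid s\subsetneq t\in W\}<\aleph^\ast(T)\qquad(s\in W),
\]
and enlarging $W$ does not decrease ranks.
Given $s\in T$, use (2) to choose, for each possible value of $r_W(s)$, a set $W$ giving this value together with a well-ordering of it.
The union of the chosen sets is well-orderable, so there is a greatest possible value $r(s)$.
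If $s\subsetneq t$, then adding $s$ to a set $W$ with $r_W(t)=r(t)$ shows that $r(s)>r(t)$.
Thus any $s$ which minimizes $r$ is maximal in $T$, a contradiction.
\end{proof}

\section{Sets with equal powers}

In this section, we turn any set $A$ which is not well-orderable into a counterexample to~\eqref{icf}.
The idea is the following.

A subset of $\mu\times A$ is a well-ordered sequence of subsets of $A$.
However large the aleph $\mu$ is, such a sequence has fewer than $\lambda=\aleph(\scrP(A))$ distinct terms.
It is therefore described by a subset of $\lambda\times A$, which lists these terms,
and a subset of $\mu$, which records the pattern of repetitions.
So the power set operation does not distinguish $\mu\times A$ from $(\lambda\times A)+\mu$.
On the other hand, for large $\mu$, a bijection between these two sets would well-order $A$.

\begin{lemma}\label{rows}
Let $A$ be a set and let $\lambda,\mu$ be alephs with $\aleph(\scrP(A))\leqslant\lambda\leqslant\mu$. Then
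\[
\scrP(\mu\times A)\inj\scrP((\lambda\times A)+\mu).
\]
\end{lemma}
\begin{proof}
Let $X\subseteq\mu\times A$, and put $X_\alpha=\{a\in A\mid\langle\alpha,a\rangle\in X\}$ for $\alpha<\mu$.
Let $\langle\alpha_\xi\rangle_{\xi<\delta}$ be the increasing enumeration of those $\alpha<\mu$
for which $X_\alpha\neq X_\beta$ for all $\beta<\alpha$.
The map $\xi\mapsto X_{\alpha_\xi}$ injects $\delta$ into $\scrP(A)$, so $\delta<\lambda$. Define
\begin{align*}
U_X&=\{\langle\xi,a\rangle\in\delta\times A\mid a\in X_{\alpha_\xi}\},\\
V_X&=\{\langle\alpha,\xi\rangle\in\mu\times\delta\mid X_\alpha=X_{\alpha_\xi}\}.
\end{align*}
Then $\langle\alpha,a\rangle\in X$ if and only if $\langle\alpha,\xi\rangle\in V_X$ and $\langle\xi,a\rangle\in U_X$ for some $\xi$.
Hence $X\mapsto\langle U_X,V_X\rangle$ injects $\scrP(\mu\times A)$ into $\scrP(\lambda\times A)\times\scrP(\mu\times\lambda)$.
Since $\mu\times\lambda\approx\mu$, the latter set is equinumerous with $\scrP((\lambda\times A)+\mu)$.
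\end{proof}

The next lemma is the surjective form of a well-known argument of Tarski~\cite{Tarski1924}.

\begin{lemma}\label{tarski}
Let $A,B$ be sets and let $\kappa,\mu$ be alephs with $\kappa\geqslant\aleph^\ast(B)$.
If $\kappa\times A\sur B+\mu$, then $A$ is well-orderable.
\end{lemma}
\begin{proof}
Let $f$ map a subset of $B+\mu$ onto $\kappa\times A$.
For each $a\in A$, the set $\kappa\times\{a\}$ is not included in $f[B]$, because $\kappa\not\sur B$.
So there is a least $\xi_a<\mu$ with $f(\xi_a)\in\kappa\times\{a\}$.
The map $a\mapsto\xi_a$ injects $A$ into $\mu$.
\end{proof}

\begin{theorem}\label{thmpower}
If $\AC$ fails, then for every ordinal $\theta$ there is a sequence $\langle M_\xi\rangle_{\xi<\theta}$ of infinite sets
such that, for all $\xi<\eta<\theta$,
\[
M_\xi\subseteq M_\eta,\qquad M_\eta\not\sur M_\xi,\qquad\text{and}\qquad\scrP(M_\xi)\approx\scrP(M_\eta).
\]
\end{theorem}
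\begin{proof}
Let $A$ be a set which is not well-orderable. Define
\[
\lambda_0=\aleph(\scrP(A))\qquad\text{and}\qquad
\lambda_\eta=\sup_{\xi<\eta}\aleph^\ast(\lambda_\xi\times A)\quad(0<\eta\leqslant\theta).
\]
Since $A\neq\varnothing$, these alephs are strictly increasing.
Let $\mu=\lambda_\theta$ and $M_\xi=(\lambda_\xi\times A)+\mu$.
If $\xi<\eta<\theta$, then $M_\xi\subseteq M_\eta$, and $M_\eta\not\sur M_\xi$ by Lemma~\ref{tarski}
with $B=\lambda_\xi\times A$ and $\kappa=\lambda_\eta$.
Also, $M_\xi\inj(\mu\times A)+(\mu\times A)\approx\mu\times A$, so Lemma~\ref{rows} yields
\[
\scrP(M_0)\inj\scrP(M_\xi)\inj\scrP(\mu\times A)\inj\scrP(M_0).
\]
Therefore $\scrP(M_\xi)\approx\scrP(M_0)$ for all $\xi<\theta$.
\end{proof}

By Cantor's theorem, $M_0\prec M_\xi\prec\scrP(M_0)$ for $0<\xi<\theta$,
so Theorem~\ref{thmpower} contains the results of Sierpi\'nski and Truss mentioned in the introduction.
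The case $\theta=2$ answers Karagila's question.

\begin{corollary}\label{coricf}
If $\scrP(A)\approx\scrP(B)$ implies $A\approx B$ for all sets $A$ and $B$, then $\AC$ holds.
It is even enough that $\scrP(A)\approx\scrP(B)$ always implies $A\sur B$.
\end{corollary}

Thus \eqref{icf} is equivalent to $\AC$ together with the statement that $2^\kappa<2^{\kappa^+}$ for all alephs $\kappa$.
The cancellation law for strict inequalities is equivalent to $\AC$ itself.

\begin{corollary}
$\AC$ holds if and only if $\scrP(M)\prec\scrP(N)$ implies $M\prec N$ for all sets $M$ and $N$.
\end{corollary}
\begin{proof}
Under $\AC$, if $M\not\prec N$, then $N\inj M$ and so $\scrP(N)\inj\scrP(M)$.
Conversely, suppose that $A$ is not well-orderable. Let
\[
\lambda=\aleph(\scrP(A)),\qquad\mu=\aleph^\ast(\lambda\times A),\qquad\nu=\aleph(\scrP(\mu\times A)),
\]
so that $\lambda<\mu<\nu$, and put $M=\mu\times A$ and $N=(\lambda\times A)+\nu$.
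By Lemma~\ref{rows}, $\scrP(M)\inj\scrP(N)$. Since $\nu$ injects into $\scrP(N)$ but not into $\scrP(M)$,
we have $\scrP(M)\prec\scrP(N)$. But $M\not\sur N$ by Lemma~\ref{tarski}.
\end{proof}

\section{Reversing a surjection}

In this section, we show how to obtain $B\inj A$ from $B\sur A$ by means of $\WPP$.
The plan is the following.

We match elements of $B$ with elements of $A$ in stages, using a new piece $C_\alpha$ of $A$ at stage $\alpha$.
Following alternating paths splits the unmatched part of $B$ in two.
One part is an image of the unused part of $A$, so that the construction can continue,
and the other is absorbed by the used part of $A$, thanks to $\WPP$.
At the end there remains a set $R\subseteq B$ such that $R\inj\omega\times C_\alpha$ for every $\alpha$.
By \eqref{absorb}, it is then enough to combine these injections into one from $\omega\times R$ into $\bigcup_\alpha C_\alpha$.
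This amounts to guessing their $\omega$-coordinates correctly sufficiently often.
After $\omega_1$ stages, constant guesses suffice. After $\omega$ stages, it becomes a problem about the reals alone.

Fix a function $f$ from a subset of $A$ onto $B$.
A \emph{matching} is an injection $p$ from a subset of $B$ into $A$; it need not be related to $f$.
A \emph{$p$-path} is a sequence $\langle a_0,\dots,a_k\rangle$ of elements of $\dom(f)$, where $k\in\omega$, such that
\begin{itemize}[leftmargin=*]
\item $a_0\notin\ran(p)$ and $f(a_k)\notin\dom(p)$;
\item $f(a_j)\in\dom(p)$ and $a_{j+1}=p(f(a_j))$ for all $j<k$.
\end{itemize}
We say that this path \emph{leads to} $f(a_k)$.
Let $R(p)\subseteq B\setminus\dom(p)$ be the set of all elements to which some $p$-path leads.
Such paths are familiar from proofs of the Cantor--Bernstein theorem and of cancellation laws (cf.~\cite{Tarski1949,Truss1984}).

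\begin{lemma}\label{paths}
For all matchings $p$ and $q$,
\begin{enumerate}[leftmargin=*, label=\upshape(\arabic*)]
\item $R(p)\sur A\setminus\ran(p)$;
\item if $p\subseteq q$, then $R(q)\subseteq R(p)$;
\item $\ran(p)\inj B\setminus R(p)\sur\ran(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A $p$-path is determined by its first term, which lies in $A\setminus\ran(p)$.

(2) Let $\langle a_0,\dots,a_k\rangle$ be a $q$-path.
Since $a_0\notin\ran(p)$, there is a greatest $j\leqslant k$ with $a_j\notin\ran(p)$.
If $j\leqslant l<k$, then $q(f(a_l))=a_{l+1}\in\ran(p)$.
As $q$ is injective and extends $p$, this gives $f(a_l)\in\dom(p)$ and $p(f(a_l))=a_{l+1}$.
Moreover, $f(a_k)\notin\dom(p)$. So $\langle a_j,\dots,a_k\rangle$ is a $p$-path leading to the same element.

(3) The first inequality is witnessed by $p^{-1}$. For the second, define
\[
N_0=B\setminus(\dom(p)\cup R(p)),\qquad K_n=f^{-1}[N_n],\qquad N_{n+1}=p^{-1}[K_n],
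\]
and let $K=\bigcup_{n\in\omega}K_n$.
An element of $K_n\setminus\ran(p)$ would begin a $p$-path with $n+1$ terms leading to an element of $N_0$,
which is impossible because $N_0\cap R(p)=\varnothing$. Hence $K\subseteq\ran(p)$.
Since $f$ is onto $B$, we have $f[K_n]=N_n$ for all $n$, and so
\[
f[K]=N_0\cup p^{-1}[K].
\]
The function which agrees with $f$ on $K$ and with $p^{-1}$ on $\ran(p)\setminus K$
therefore maps $\ran(p)$ onto $N_0\cup\dom(p)=B\setminus R(p)$.
\end{proof}

\begin{lemma}\label{step}
Assume $\WPP$. Every matching $p$ extends to a matching $q$ such that $R(p)\inj\omega\times(\ran(q)\setminus\ran(p))$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{paths}(1) and~\ref{known}(1), there is an injection $g:R(p)\to\omega\times(A\setminus\ran(p))$.
Let $C$ be the set of second coordinates of elements of $\ran(g)$,
and for $c\in C$ let $n_c$ be least with $\langle n_c,c\rangle\in\ran(g)$. Then
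\[
q=p\cup\{\langle g^{-1}(n_c,c),c\rangle\mid c\in C\}
\]
is a matching, $\ran(q)\setminus\ran(p)=C$, and $g$ injects $R(p)$ into $\omega\times C$.
\end{proof}

\begin{lemma}\label{iterate}
Assume $\WPP$ and $\DC_\kappa$, where $\kappa$ is an aleph, and let $B\sur A$.
Then there are a set $R\subseteq B$, pairwise disjoint sets $C_\alpha\subseteq A$ $(\alpha<\kappa)$,
and a sequence of injections $g_\alpha:R\to\omega\times C_\alpha$ $(\alpha<\kappa)$ such that
$B\setminus R\approx\bigcup_{\alpha<\kappa}C_\alpha$.
\end{lemma}
\begin{proof}
Fix $f$ as above. By $\DC_\kappa$ and Lemma~\ref{step}, there is a $\subseteq$-increasing sequence
$\langle q_\alpha\rangle_{\alpha<\kappa}$ of matchings such that, with
\[
p_\alpha=\bigcup_{\beta<\alpha}q_\beta\qquad\text{and}\qquad C_\alpha=\ran(q_\alpha)\setminus\ran(p_\alpha),
\]
we have $R(p_\alpha)\inj\omega\times C_\alpha$ for all $\alpha<\kappa$.
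Let $p=\bigcup_{\alpha<\kappa}q_\alpha$ and $R=R(p)$.
The sets $C_\alpha$ are pairwise disjoint, and their union is $\ran(p)$.
By Lemma~\ref{paths}(3) and $\WPP$, $B\setminus R\approx\ran(p)$.
By Lemma~\ref{paths}(2), $R\subseteq R(p_\alpha)$ for all $\alpha<\kappa$,
so the injections $g_\alpha$ exist, and they can be chosen simultaneously by Lemma~\ref{known}(2).
\end{proof}

It remains to absorb $R$. We treat the case $\kappa=\omega_1$ first.

\begin{lemma}\label{long}
Assume that $\omega_1$ is regular. Let $C_\alpha$ $(\alpha<\omega_1)$ be pairwise disjoint sets and let
$g_\alpha:R\to\omega\times C_\alpha$ $(\alpha<\omega_1)$ be a sequence of injections.
Then $\omega_1\times R\inj\bigcup_{\alpha<\omega_1}C_\alpha$.
\end{lemma}
\begin{proof}
Write $g_\alpha(x)=\langle i_\alpha(x),c_\alpha(x)\rangle$. For $\alpha<\omega_1$ and $j,k\in\omega$, let
\[
t_{\alpha,j,k}=\{\langle x,y\rangle\in R^2\mid c_\alpha(x)=c_\alpha(y),\ i_\alpha(x)=j,\text{ and }i_\alpha(y)=k\}.
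\]
This is a partial injection with inverse $t_{\alpha,k,j}$.
List all finite compositions of these maps, including the identity of $R$, as $\langle w_\xi\rangle_{\xi<\omega_1}$,
and write $x\sim y$ if $y=w_\xi(x)$ for some $\xi$.
Then $\sim$ is an equivalence relation on $R$, and $c_\alpha(x)=c_\alpha(y)$ implies $x\sim y$.

For $x\in R$, since $\omega_1$ is regular, there is a least $n(x)\in\omega$ such that
\[
I_x=\{\alpha<\omega_1\mid i_\alpha(x)=n(x)\}
\]
is uncountable. Let
\[
T=\{x\in R\mid n(x)\leqslant n(y)\text{ for all }y\sim x\}.
\]
The set $T$ meets every equivalence class.
Sending $x$ to $\langle\xi,w_\xi(x)\rangle$, where $\xi$ is least such that $w_\xi(x)$ is defined and belongs to $T$,
shows that $R\inj\omega_1\times T$. Hence $\omega_1\times R\inj\omega_1\times T$.

Now send $\langle\xi,x\rangle\in\omega_1\times T$ to $c_\alpha(x)$, where $\alpha$ is the $\xi$th element of $I_x$.
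Suppose that $\langle\xi,x\rangle$ and $\langle\eta,y\rangle$ have the same image.
Since the sets $C_\alpha$ are disjoint, the same $\alpha$ is used for both, and $c_\alpha(x)=c_\alpha(y)$.
So $x\sim y$, and since $x,y\in T$, we get $i_\alpha(x)=n(x)=n(y)=i_\alpha(y)$.
Thus $g_\alpha(x)=g_\alpha(y)$, whence $x=y$ and $\xi=\eta$.
Therefore $\omega_1\times T\inj\bigcup_{\alpha<\omega_1}C_\alpha$.
\end{proof}

For the case $\kappa=\omega$, call $G$ a \emph{guessing function} if it is defined on
$\{s\res(\omega\setminus n)\mid s\in\omega^\omega,\ n\in\omega\}$ and, for every $s\in\omega^\omega$,
\begin{equation}\label{guess}
G(s\res(\omega\setminus n))=s\res n
\end{equation}
holds for infinitely many $n$.
Guessing by means of representatives, as in the first half of the next proof,
is a standard device in infinite hat problems (see~\cite{HT2008}).

\begin{lemma}\label{exists}
If there is a Vitali set or a well-orderable non-meager set of reals, then there is a guessing function.
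\end{lemma}
\begin{proof}
For $s\in\omega^\omega$, let $[s]$ be the countable set of all $t\in\omega^\omega$ which agree with $s$ at all but finitely many places.
Both $n$ and $[s]$ can be read off from $s\res(\omega\setminus n)$.

\noindent
\textsc{Case}~1. There is a Vitali set $V$. Fix a bijection $\pi:\omega\times\omega\to\omega$, and put
\[
v(s)=\sum_{n\in\omega}3^{-\pi(n,s(n))}.
\]
Then $v$ is injective, and $v(s)-v(t)\in\mathbb{Q}$ whenever $t\in[s]$.
Let $d(t)$ be the unique rational number with $v(t)-d(t)\in V$.
The map $d$ is injective on each set $[s]$.
So we may let $s^\ast$ be the element $t$ of $[s]$ for which $d(t)$ comes first in a fixed enumeration of $\mathbb{Q}$;
it depends only on $[s]$.
Let $\langle u_n\rangle_{n\in\omega}$ list $\omega^{<\omega}$ so that every element occurs infinitely often. For $m<n$, define
\[
G(s\res(\omega\setminus n))(m)=
\begin{cases}
u_n(m)    & \text{if $m\in\dom(u_n)$,}\\
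s^\ast(m) & \text{otherwise.}
\end{cases}
\]
If $s$ and $s^\ast$ agree on $\omega\setminus k$, then \eqref{guess} holds for every $n$ with $u_n=s\res k$.

\noindent
\textsc{Case}~2. There is a well-orderable non-meager set of reals.
The product $Z=\prod_{n\in\omega}\omega^n$ of discrete spaces is homeomorphic to the space of irrationals,
so it has a non-meager subset $W$ with a well-ordering, which we fix.
For $t\in\omega^\omega$ and $k\in\omega$, the set
\[
O_{t,k}=\{z\in Z\mid z(n)=t\res n\text{ for some }n\geqslant k\}
\]
is open and dense. Since $[s]\times\omega$ is countable, there is a first $z_{[s]}\in W$
which belongs to $O_{t,k}$ for all $t\in[s]$ and $k\in\omega$.
Define $G(s\res(\omega\setminus n))=z_{[s]}(n)$.
As $z_{[s]}\in O_{s,k}$ for all $k$, \eqref{guess} holds for infinitely many $n$.
\end{proof}

\begin{lemma}\label{short}
Assume that there is a guessing function $G$. Let $C_n$ $(n\in\omega)$ be pairwise disjoint sets and let
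$g_n:R\to\omega\times C_n$ $(n\in\omega)$ be a sequence of injections.
Then $\omega\times R\inj\bigcup_{n\in\omega}C_n$.
\end{lemma}
\begin{proof}
After shrinking $C_n$, we may assume that each $c\in C_n$ is the second coordinate of an element of $\ran(g_n)$.
Define $r_n(c)=g_n^{-1}(i,c)$, where $i$ is least with $\langle i,c\rangle\in\ran(g_n)$.
Then $r_n:C_n\to R$ is injective, and hence so is
\[
e_n=g_{n+1}\circ r_n:C_n\to\omega\times C_{n+1}.
\]
For $c\in C_0$, define $h_n(c)\in C_n$ and $s_c\in\omega^\omega$ recursively by
\[
h_0(c)=c\qquad\text{and}\qquad\langle s_c(n),h_{n+1}(c)\rangle=e_n(h_n(c)).
\]
For all $c,d\in C_0$ and $n\in\omega$, we have:
\begin{enumerate}[leftmargin=*, label=(\alph*)]
\item if $h_n(c)=h_n(d)$, then $s_c\res(\omega\setminus n)=s_d\res(\omega\setminus n)$;
\item if $h_n(c)=h_n(d)$ and $s_c\res n=s_d\res n$, then $c=d$.
\end{enumerate}
Here (a) is immediate from the recursion, and (b) follows from the injectivity of $e_{n-1},\dots,e_0$.

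Send $\langle k,c\rangle\in\omega\times C_0$ to $h_n(c)$,
where $n$ is the $k$th natural number satisfying \eqref{guess} for $s=s_c$.
Suppose that $\langle k,c\rangle$ and $\langle l,d\rangle$ have the same image.
By disjointness, the same $n$ is used for both, and $h_n(c)=h_n(d)$. By (a),
\[
s_c\res n=G(s_c\res(\omega\setminus n))=G(s_d\res(\omega\setminus n))=s_d\res n.
\]
So $c=d$ by (b), and then $k=l$. It follows that
\[
\omega\times R\inj\omega\times\omega\times C_0\approx\omega\times C_0\inj\bigcup_{n\in\omega}C_n.\qedhere
\]
\end{proof}

We can now draw the conclusions. The first needs no hypothesis beyond $\WPP$.

\begin{theorem}\label{thmtarget}
Assume $\WPP$, and let $B$ be a power set or a set with $\omega_1\times B\approx B$. Then $B\sur A$ implies $B\inj A$.
\end{theorem}
\begin{proof}
If $\omega_1\times B\approx B\sur A$, then $A$ has pairwise disjoint subsets $C_\alpha$ ($\alpha<\omega_1$), each of which maps onto $B$.
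By Lemma~\ref{known}, $\omega_1$ is regular and there is a sequence of injections $g_\alpha:B\to\omega\times C_\alpha$.
So $B\inj A$ by Lemma~\ref{long}.

Now let $B=\scrP(X)$. The case of finite $X$ is trivial.
If $X$ is infinite, then $\omega+X\approx X$ by $\DC_\omega$.
Since $\omega_1\sur\scrP(\omega)$, we have $\omega_1\inj\scrP(\omega)$ by $\ACWO$.
Hence $\omega_1\times B\inj\scrP(\omega+X)\approx B$, and the first paragraph applies.
\end{proof}

\begin{theorem}\label{thmpp}
The principles $\WPP$, $\CB$, and $\PP$ are equivalent, provided that at least one of the following holds:
\begin{enumerate}[leftmargin=*, label=\upshape(\roman*)]
\item there is a Vitali set;
\item there is a well-orderable non-meager set of reals;
\item $\DC_{\omega_1}$;
\item there is no sequence $\langle X_n\rangle_{n\in\omega}$ of sets with $X_{n+1}\prec X_n$ for all $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
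By \eqref{chain}, it suffices to assume $\WPP$ and $B\sur A$, and to show that $B\inj A$.
Let $\kappa=\omega_1$ in case (iii), and let $\kappa=\omega$ otherwise.
In view of Lemma~\ref{known}(3), $\DC_\kappa$ holds.
Take $R$, $C_\alpha$, and $g_\alpha$ as in Lemma~\ref{iterate}, and put $C=\bigcup_{\alpha<\kappa}C_\alpha$.

We claim that $\omega\times R\inj C$.
In cases (i) and (ii), this follows from Lemmas~\ref{exists} and~\ref{short}, and in case (iii), from Lemma~\ref{long}.
In case (iv), let $X_n=\bigcup_{m\geqslant n}C_m$.
These sets decrease under inclusion, so $C_n+X_{n+1}\approx X_n\approx X_{n+1}$ for some $n$.
By \eqref{absorb}, $\omega\times C_n\inj X_{n+1}$, and thus $\omega\times R\inj\omega\times\omega\times C_n\inj C$.

By the claim and \eqref{absorb},
\[
B\approx R+(B\setminus R)\approx R+C\approx C\subseteq A.\qedhere
\]
\end{proof}

The reals are well-orderable in every permutation model,
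and the reals of a ground model of $\mathsf{ZFC}$ are well-orderable in each of its symmetric extensions.
Cases (i) and (ii) therefore give the following.

\begin{corollary}
The principles $\WPP$, $\CB$, and $\PP$ are equivalent in every permutation model,
and in every symmetric extension of a model of $\mathsf{ZFC}$ in which the ground model reals are not meager,
in particular in every such extension which adds no reals.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BM1990}
B.~Banaschewski and G.~H.~Moore, \emph{The dual Cantor--Bernstein theorem and the partition principle},
Notre Dame J. Formal Logic 31 (1990), 375--381.

\bibitem{Easton1970}
W.~B.~Easton, \emph{Powers of regular cardinals}, Ann. Math. Logic 1 (1970), 139--178.

\bibitem{HT2008}
C.~S.~Hardin and A.~D.~Taylor, \emph{An introduction to infinite hat problems},
Math. Intelligencer 30 (2008), no.~4, 20--25.

\bibitem{Higasikawa1995}
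M.~Higasikawa, \emph{Partition principles and infinite sums of cardinal numbers},
Notre Dame J. Formal Logic 36 (1995), 425--434.

\bibitem{Jech1973}
T.~Jech, \emph{The Axiom of Choice}, North-Holland, Amsterdam, 1973.

\bibitem{Karagila2011}
A.~Karagila, \emph{Does $2^X=2^Y\Rightarrow|X|=|Y|$ imply the axiom of choice?}, question on MathOverflow, 2011.

\bibitem{Karagila2014}
A.~Karagila, \emph{On the Partition Principle}, 2014, \url{https://karagila.org/2014/on-the-partition-principle/}.

\bibitem{LT1926}
A.~Lindenbaum and A.~Tarski, \emph{Communication sur les recherches de la th\'eorie des ensembles},
C. R. Soc. Sci. Lett. Varsovie Cl. III 19 (1926), 299--330.

\bibitem{OpenAI2026}
OpenAI, \emph{The Partition Principle does not imply Choice}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Pelc1978}
A.~Pelc, \emph{On some weak forms of the axiom of choice in set theory},
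Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 26 (1978), 585--589.

\bibitem{PSW2022}
Y.~Peng, G.~Shen, and L.~Wu, \emph{A surjection from square onto power}, arXiv:2207.13300 (2022).

\bibitem{Sierpinski1947}
W.~Sierpi\'nski, \emph{L'hypoth\`ese g\'en\'eralis\'ee du continu et l'axiome du choix}, Fund. Math. 34 (1947), 1--5.

\bibitem{Specker1954}
E.~Specker, \emph{Verallgemeinerte Kontinuumshypothese und Auswahlaxiom}, Arch. Math. 5 (1954), 332--337.

\bibitem{Tarski1924}
A.~Tarski, \emph{Sur quelques th\'eor\`emes qui \'equivalent \`a l'axiome du choix}, Fund. Math. 5 (1924), 147--154.

\bibitem{Tarski1949}
A.~Tarski, \emph{Cardinal Algebras}, Oxford University Press, New York, 1949.

\bibitem{Truss1973}
J.~Truss, \emph{On certain arbitrarily long sequences of cardinals}, Z. Math. Logik Grundlagen Math. 19 (1973), 209--210.

\bibitem{Truss1984}
J.~Truss, \emph{Cancellation laws for surjective cardinals}, Ann. Pure Appl. Logic 27 (1984), 165--208.

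\end{thebibliography}

\end{document}
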